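\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\lm}{\mathit{lm}}
\newcommand{\LM}{\textsc{LongestMatch}}

\begin{document}

\title{Bit catastrophes and the approximation ratio of \LM}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The compressor \LM{} builds a grammar for a string by repeatedly replacing a longest repeated substring. On strings of length $n$, its approximation ratio for the smallest grammar problem was known to lie between $\Omega(\log\log n)$ and $O((n/\log n)^{2/3})$ [Charikar et al., IEEE Trans.\ Inf.\ Theory 2005]. For its sensitivity, the factor by which one edit can enlarge the output, the same upper bound was known, and no nontrivial lower bound [Akagi et al., Inf.\ Comput.\ 2023].

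We show that both quantities are $2^{\Theta(\sqrt{\log n})}$, however ties are broken. We first prove that the output exceeds the size of a smallest string attractor by at most a factor $2^{O(\sqrt{\log n})}$. We then give a family of strings on which one insertion, deletion, or substitution multiplies the output size by $2^{\Omega(\sqrt{\log n})}$.
\end{abstract}

\section{Introduction}

\LM{}~\cite{KY}, also known as longest-first substitution, is one of the basic grammar compressors. It finds a longest substring with two non-overlapping occurrences, replaces its occurrences by a new nonterminal, and continues on the resulting grammar. It can be implemented in linear time~\cite{Nak}. We write $\lm(w)$ for the size of its output on a string $w$, and $g(w)$ for the size of a smallest grammar for $w$.

Charikar et al.~\cite{Cha} studied the \emph{approximation ratio} of grammar compressors, which in our case is the maximum of $\lm(w)/g(w)$ over strings of length $n$. They grouped \LM{} with \textsc{RePair} and \textsc{Greedy} as \emph{global} algorithms, proved the upper bound $O((n/\log n)^{2/3})$ for this class, and singled out its analysis as a main open problem. For \LM{}, their lower bound is $\Omega(\log\log n)$. Later work determined the ratios of LZ78 and \textsc{Bisection}~\cite{Ban}, gave lower bounds $\Omega(\log n/\log\log n)$ for \textsc{RePair}~\cite{Ban} and \textsc{Greedy}~\cite{Hu26}, and analyzed the global algorithms on unary strings~\cite{Hu19}. To our knowledge, neither bound for \LM{} has been improved.

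A second question is how a compressor reacts to a small change of its input. Lagarde and Perifel~\cite{LP} showed that one character can multiply the size of the LZ78 parse by $\Omega(n^{1/4})$. Giuliani et al.~\cite{Giu} showed that each edit operation can multiply the number of runs of the Burrows-Wheeler Transform by $\Theta(\log n)$. Following them, we speak of a \emph{bit catastrophe} when one edit increases the compressed size by an unbounded factor. Akagi et al.~\cite{Aka} call the worst such factor the \emph{multiplicative sensitivity}, and distinguish three classes of compressors, with constant, polylogarithmic, and polynomial sensitivity. For \LM{} they give the upper bound $O((n/\log n)^{2/3})$ and no lower bound.

In this paper we answer both questions, up to the constant in the exponent.

\begin{theorem}\label{thm:main}
For every way of breaking ties, the approximation ratio of \LM{} is $2^{\Theta(\sqrt{\log n})}$. Its multiplicative sensitivity is $2^{\Theta(\sqrt{\log n})}$ for each of insertion, deletion, and substitution.
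\end{theorem}

Thus \LM{} is within a factor $n^{o(1)}$ of the optimum on every input, but it is not a polylogarithmic approximation. It also belongs to none of the three classes of~\cite{Aka}. The upper bounds hold over every alphabet. The lower bounds use an alphabet of size $2^{O(\sqrt{\log n})}$.

Both bounds come from one mechanism. Replacing a repeat leaves fragments on either side, and these are cut again later. The number of fragments can grow by a constant factor per generation. However, many fragments of a repetitive string must overlap heavily, so the $i$th generation is shorter than the previous one by a factor $2^{\Omega(i)}$. This leaves room for $\Theta(\sqrt{\log n})$ generations.

Our upper bound uses string attractors~\cite{KP}, in a packing argument related to the count of distinct substrings in~\cite{Cha}. Our lower bound uses periodic fragments, on which \LM{} takes differences of consecutive lengths, as does the addition chain heuristic of Bos and Coster~\cite{BC}. We arrange the lengths so that each generation contains new pairs of endpoints.

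\section{Preliminaries}

\subsection{Basics on words}

Logarithms are in base $2$. A \emph{cut} of a word $W$ is a position between two letters or at an end. We identify it with the number $c$ of letters before it, and write $W=W[..c]\,W[c..]$. A \emph{run} is a power of a single letter. We denote by $W^\infty$ the infinite repetition of $W$. The \emph{span} of a factor of $W^\infty$ is its length divided by $|W|$.

\begin{observation}\label{obs:per}
A factor of $W^\infty$ of length at least $m+|W|-1$ contains every factor of $W^\infty$ of length $m$. Hence two factors of span at least $x$ have a common factor of span greater than $x-1$.
\end{observation}

An \emph{attractor} of $w$ is a set of positions such that every non-empty factor of $w$ has an occurrence containing one of them. We denote the size of a smallest attractor by $\gamma(w)$.

\subsection{Grammars and \LM}

A \emph{grammar} for $w$ is a context-free grammar with one rule per nonterminal that generates only $w$. Its \emph{size} is the total length of its right-hand sides. We use two known facts: $\gamma(w)\le g(w)$~\cite{KP}, and $g(w')\le 2g(w)$ whenever $w'$ is obtained from $w$ by one edit~\cite{Aka}.

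A \emph{repeat} of a grammar is a word of length at least $2$ with two non-overlapping occurrences in the right-hand sides. \LM{} starts from the rule $S\to w$ and works in \emph{rounds} until there is no repeat. In a round it chooses a longest repeat $u$, replaces the occurrences of $u$ in each right-hand side greedily from left to right by a new nonterminal $U$, and adds the rule $U\to u$. The \emph{length} of the round is $|u|$. All statements below hold for every choice among the longest repeats.

The following lemma is known (see e.g.~\cite{Nak}); we include the short proof.

\begin{lemma}
No repeat ever contains a nonterminal, and the lengths of the rounds never increase.
\end{lemma}

\begin{proof}
If a repeat after a round contained $U$, expanding $U$ would give a repeat longer than $u$ before the round. Any other repeat was already a repeat before the round, since the new right-hand side can be identified with one of the replaced occurrences. Both claims follow by induction.
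\end{proof}

It is therefore enough to follow the multiset of \emph{pieces}, the maximal factors of the right-hand sides that consist of terminals. Every piece is a factor of $w$. A round \emph{cuts} each piece containing $u$, keeps the non-empty parts outside the replaced occurrences, which we call \emph{leftovers}, and adds one piece $u$. For example, the pieces $\mathtt{abcd}$ and $\mathtt{bcde}$ become $\mathtt{a}$, $\mathtt{e}$, and $\mathtt{bcd}$. A round that cuts a piece adds a factor of that piece, which gives the following.

\begin{observation}\label{obs:surv}
Let $v$ be a piece. After any sequence of rounds of length at least $|v|$, the word $v$ is still a piece. If $|v|>m$, then after any sequence of rounds of length greater than $m$, some factor of $v$ longer than $m$ is a piece.
\end{observation}

\section{An upper bound of $2^{O(\sqrt{\log n})}$}\label{sec:upper}

In this section we fix a word $w$ of length $n$, put $\gamma=\gamma(w)$, and prove the following.

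\begin{proposition}\label{prop:upper}
With $\Lambda=\log(2n/\gamma)$, we have $\lm(w)=O\bigl(\gamma\sqrt{\Lambda}\;2^{\sqrt{8\Lambda}}\bigr)$.
\end{proposition}

We first show that few pieces can be much longer than the longest repeat.

\begin{lemma}\label{le:pack}
Let $1\le\tau\le m$ be integers with $m\ge2$. If no repeat is longer than $m$, then the pieces of length at least $m+\tau$ have total length at most $12\gamma m^2/\tau$.
\end{lemma}

\begin{proof}
In each such piece choose as many disjoint blocks of length $m+\tau$ as possible. They cover at least half of the piece. No two blocks have a common factor of length $m+1$.

Assign to each block an occurrence in $w$ and a position of a smallest attractor inside that occurrence. Two occurrences assigned to the same position start at least $\tau$ apart, since otherwise they overlap in $m+1$ letters. So each position receives at most $\lceil (m+\tau)/\tau\rceil\le 3m/\tau$ blocks. The total length is at most $2(m+\tau)\cdot 3\gamma m/\tau\le 12\gamma m^2/\tau$.
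\end{proof}

Let $R(s)$ be the number of occurrences replaced in rounds of length greater than $s$. Each replaced occurrence adds at most one piece. Each round adds one more, and replaces at least two occurrences. So after these rounds there are at most $1+\frac32R(s)$ pieces.

\begin{lemma}\label{le:rec}
If $s>t\ge2$ are powers of two, then $R(t)\le 4R(s)+290\gamma(s/t)^2$.
\end{lemma}

\begin{proof}
Consider the rounds of length $\ell$ with $t<\ell\le s$. Call a replaced occurrence \emph{light} if its piece is shorter than $\ell+t$, and \emph{heavy} otherwise. Let $N_l$ and $N_h$ be their numbers.

Put $\tau=t/2$ and $m=j\tau$, where $3\le j\le s/\tau$, and consider the rounds with $m-\tau<\ell\le m$. A heavy occurrence lies in a piece longer than $m+\tau$, while the rules created in these rounds have length at most $m$. So the heavy occurrences occupy disjoint parts of pieces that were longer than $m+\tau$ before the first of these rounds. Each has length greater than $2m/3$, so by Lemma~\ref{le:pack} there are at most $18\gamma j$ of them. Summing over $j$ gives $N_h\le72\gamma(s/t)^2$.

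Now count the pieces of length at least $t$. Initially there are at most $1+\frac32R(s)$. A light occurrence is alone in its piece and its leftovers are shorter than $t$, so it lowers the count by one. A heavy occurrence raises it by at most one. Each of the at most $(N_l+N_h)/2$ rounds adds one. Hence
\[
0\le 1+\tfrac32R(s)-N_l+N_h+\tfrac12(N_l+N_h),
\]
that is, $N_l+N_h\le 2+3R(s)+4N_h$. The claim follows from $R(t)=R(s)+N_l+N_h$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:upper}]
Let $s_0$ be the least power of two that is at least $\max\{2,n/\gamma\}$, so $\log s_0\le\Lambda$. A round of length $\ell$ that replaces $k$ occurrences lowers the total length of the pieces by $(k-1)\ell\ge k\ell/2$. Hence $R(s_0)\le 2n/s_0\le2\gamma$.

Put $s_i=\max\{2,s_{i-1}/2^i\}$. By Lemma~\ref{le:rec} and induction, $R(s_i)\le290(i+1)4^i\gamma$. Since $s_i=2$ for $i=\lceil\sqrt{2\Lambda}\,\rceil$, we get $R(2)=O(\gamma\sqrt\Lambda\,2^{\sqrt{8\Lambda}})$.

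Consider the first moment when no repeat is longer than $2$. The right-hand sides contain $R(2)$ nonterminals. The pieces of length at least $3$ have total length at most $48\gamma$, by Lemma~\ref{le:pack}, and the other pieces have total length at most $2+3R(2)$. The remaining rounds do not increase the size of the grammar.
\end{proof}

\section{A family of words with a switch}\label{sec:family}

In this section we define, for every $L\ge1$, a word $w_L$ and a word $w'_L$ that differs from it by one edit. We will prove the following in Section~\ref{sec:lower}.

\begin{proposition}\label{prop:lower}
The word $w_L$ has length $2^{O(L^2)}$. Moreover, $\lm(w_L)=O(3^LL^2)$ and $\lm(w'_L)\ge4^L$.
\end{proposition}

The words are built on a ternary tree. In $w'_L$, the number of pieces of a certain kind at a node is four times that at each of its three children. In $w_L$, these pieces are taken apart before the growth can start.

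\subsection{Periods and marked cuts}

Take a complete ternary tree with leaves at height $0$ and root at height $L-1$, and number the children of each node $0,1,2$. Add a node $o$ of height $L$, whose only child is the root, with number $0$. A node of height $h$ has the parameters
\[
D=2^h,\qquad \mu=2^{10}D^2,\qquad Q=32\mu,\qquad T=32QD^2,
\]
all powers of two, and the set of $D$ \emph{labels} $X=\{-D+1,-D+3,\dots,D-1\}$.

\begin{definition}
Each node $p$ has a \emph{period} $W_p$. We put $W_o=\mathtt a$. If $p$ has height $h<L$ and parent $q$, then
\[
W_p=F_0\,Z\,F_1\,Z,\qquad Z=W_q^{12T_q},
\]
where $T_q$ is the parameter $T$ of $q$. The \emph{fillers} $F_0,F_1$ are runs of length $H_h=|Z|+1$ of two new letters, private to $p$.
\end{definition}

Likewise we put $H_{-1}=12T|W_p|+1$ for a leaf $p$. When the node $p$ is clear, we write $W$ for $W_p$, and parameters and spans refer to $p$.

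The \emph{zones over $p$} are six copies $Z_p(i,s)$ of $W^{12T}$, for $i\in\{0,1,2\}$ and $s\in\{0,1\}$, each with its own \emph{marked cuts}. If $p'$ is child $i$ of $p$, we identify the two copies of $Z$ in $W_{p'}$ with $Z_p(i,0)$ and $Z_p(i,1)$, and call them zones $0$ and $1$ of $W_{p'}$. The marked cuts of $W_{p'}$ are those of its two zones, together with the cut $0$. They are repeated periodically in $W_{p'}^\infty$.

Each zone over $p$ has three \emph{clusters} $C_0,C_1,C_2$ of $D$ marked cuts each, which we define from the top of the tree downwards. Let $p\ne o$, so that the clusters in the zones of $W_p$ are already defined and have $2D$ cuts each. Split each of them into halves $0$ and $1$, and label each half by $X$. For $\eta\in\mathbb Z_2$, let
\begin{itemize}
\item $c(0,i,\eta,x)$ be the cut of $W_p$ with label $x$ in half $\eta$ of cluster $C_i$ of zone $0$;
\item $c(1,i,\eta,x)$ be the cut of $W_p$ with label $x$ in half $\eta$ of cluster $C_{2-i}$ of zone $1$.
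\end{itemize}
Thus $c(0,i,\cdot,\cdot)$ increases with $i$, and $c(1,i,\cdot,\cdot)$ decreases with $i$. For $p=o$ we set all these values to $0$.

\begin{definition}\label{def:cuts}
In the zone $Z_p(i,s)$, let $s'=(s+i)\bmod2$ and
\[
b_0=T,\qquad b_1=b_0+5T+2sQD^2,\qquad b_2=b_1+5T+(4+2s')QD^2.
\]
The cluster $C_r$ consists of the cuts $d_r(x)|W|+c_r(x)$ for $x\in X$, where
\begin{gather*}
d_r(x)=\begin{cases}b_r+QDx&\text{if $i+r$ is even,}\\ b_r+Qx&\text{if $i+r$ is odd,}\end{cases}\\
c_0(x)=c_2(x)=c(0,i,s,x),\qquad c_1(x)=c(1,i,s',x).
\end{gather*}
Each cluster cut has a left and a right \emph{guard}, at $(d_r(x)-e)|W|$ and at $(d_r(x)+1+2e)|W|$, where $e=\mu$ for $r\in\{0,2\}$ and $e=4\mu$ for $r=1$. The marked cuts of the zone are the cluster cuts, the guards, and the two ends of the zone. Marked cuts that are not cluster cuts are called \emph{plain}.
\end{definition}

A zone has $9D+2$ marked cuts. The cuts of $C_r$ and their guards lie within $QD^2=T/32$ periods of position $b_r|W|$. No other marked cut lies between a cluster cut and its guards. For $p\neq o$, every marked cut of a zone over $p$ is also a marked cut of $W_p^\infty$.

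A \emph{bridge} is a factor of a zone from a cut of $C_r$ to a cut of $C_{r+1}$. If these cuts have labels $x$ and $y$, its \emph{winding} is $d_{r+1}(y)-d_r(x)$, which differs from its span by less than $1$. The winding equals
\begin{equation}\label{eq:wind}
5T+Q(2kD^2+\kappa),\qquad
\kappa=\begin{cases}y-Dx&\text{if $i+r$ is even,}\\ Dy-x&\text{if $i+r$ is odd,}\end{cases}
\end{equation}
where $k=s$ for $r=0$, and $k=2+s'$ for $r=1$. In both cases, the map $(x,y)\mapsto\kappa$ is a bijection from $X^2$ to $\{-D^2+1,-D^2+3,\dots,D^2-1\}$. So the winding determines $k$ and $\kappa$. It is a multiple of $Q$ between $5T-T/32$ and $5T+T/4$.

\begin{lemma}\label{le:isol}
Let $\omega$ be the winding of a bridge over $p$. Every factor between two marked cuts of a zone over $p$ is a bridge of winding $\omega$, or has span outside $[\omega-\mu/2,\omega+\mu/2]$.
\end{lemma}

\begin{proof}
Suppose the two cuts are cuts or guards of consecutive clusters. Measured in whole periods, their offsets from multiples of $Q$ lie in $\{0,-\mu,2\mu+1\}$ for one cut and in $\{0,-4\mu,8\mu+1\}$ for the other. Unless both are $0$, the offsets differ by at least $\mu$ and at most $9\mu+1$, so the span is at distance at least $\mu-1$ from every multiple of $Q$. If both are $0$, the factor is a bridge, and distinct windings differ by at least $Q$. For all other pairs of cuts, the span is less than $2T$ or greater than $5T+3T/4$.
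\end{proof}

\subsection{The words $w_L$ and $w'_L$}

The \emph{seeds} of a node $p\ne o$ are the following words:
\begin{enumerate}
\item the powers $W^{2^j}$ with $1\le2^j\le8T$;
\item the words $W^e\,W[..c]$ for $e\in\{\mu,4\mu\}$, and $W[c..]\,W^e$ for $e\in\{2\mu,8\mu\}$, where $c$ ranges over the plain cuts of $W$, including $0$ and $|W|$;
\item the two fillers of $p$.
\end{enumerate}
The node $o$ has only seeds of the first kind. All seeds of a node of height $h$ are shorter than $H_{h-1}$.

Let $B_1,\dots,B_N$ be the bridges of all zones over the leaves, so $N=12\cdot3^{L-1}$. Write $B_j=\alpha_j\pi_j\beta_j$, splitting at the right guard of its first cut and at the left guard of its last cut.

Put $M=4N+2$ and $A=10(H_{-1}+M)$. For $1\le i\le M$, let $z_i$ be a run of length $A-i$ of a new letter. With one more new letter $\mathtt b$, put $v_1=z_1\mathtt b z_2$, and $v_i=z_iz_{i+1}$ for $1<i<M$.

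\begin{definition}
The word $w_L$ is the concatenation of the following words, separated by distinct new letters:
\begin{itemize}
\item the \emph{master} $z_1\mathtt bz_2z_3\cdots z_M$;
\item the words $v_i$ for odd $i$;
\item the words $v_{4j-2}B_jv_{4j}$, \ $z_{4j-1}\alpha_j$, and $\beta_jz_{4j}$, for $1\le j\le N$;
\item the seeds of all nodes.
\end{itemize}
The word $w'_L$ is obtained by editing the listed word $v_1$ in any one of three ways: deleting $\mathtt b$, replacing $\mathtt b$ by a new letter, or inserting a new letter after $\mathtt b$.
\end{definition}

Separators never belong to a repeat, so from now on we regard them as boundaries between pieces. A node has $O(D+L)$ seeds, so there are $O(3^LL)$ listed words. Each level of the tree multiplies the length of the period by $2^{O(L)}$. Hence $|w_L|=2^{O(L^2)}$.

\section{Increasing $\lm$ by a $2^{\Omega(\sqrt{\log n})}$-factor}\label{sec:lower}

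We first follow the rounds that read the switch, and then describe the structure common to the two executions. Afterwards we treat $w'_L$ and $w_L$ separately.

\subsection{The switch}

\begin{lemma}\label{le:switch}
After all rounds of length at least $0.9A$, the seeds are untouched. Apart from the seeds, and from pieces made of the letters of the $z_i$, of $\mathtt b$, and of the edit, the pieces are
\begin{enumerate}
\item the words $\alpha_j,\pi_j,\beta_j$, on input $w_L$;
\item the words $\alpha_j,B_j,\beta_j$, on input $w'_L$.
\end{enumerate}
These rounds replace $O(N)$ occurrences, and leave one copy of each run $z_i$.
\end{lemma}

\begin{proof}
The runs $z_i$ have length between $0.9A$ and $A$, while bridges and seeds are shorter than $0.1A$. So a repeat longer than $1.5A$ contains letters of two runs. Since $z_{4j-1}B_jz_{4j}$ occurs only once, such a repeat is a factor of some $v_i$ that meets both $z_i$ and $z_{i+1}$. In $w_L$, each $v_i$ occurs once in the master and once outside it, and these occurrences cannot be extended together. The lengths $|v_i|$ are decreasing and at least $1.8A$.

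Replacing $v_i$ separates $z_{i+1}$ from $z_{i+2}$ in the master. Hence on $w_L$ the first rounds choose $v_1,v_3,v_5,\dots$. On $w'_L$, no repeat meets both $z_1$ and $z_2$, so they choose $v_2,v_4,v_6,\dots$, and each $B_j$ becomes a piece.

On $w_L$, the next rounds choose the words $z_{4j-1}\alpha_j$ and $\beta_jz_{4j}$, each before the run it contains, and the repeated runs $z_i$. This splits each $B_j$ into its three parts. On $w'_L$, the words $z_{4j-1}\alpha_j$ and $\beta_jz_{4j}$ are no longer repeats, and the next rounds only cut out the runs (and $z_1\mathtt b$, if the edit is an insertion). In both cases every run takes part in $O(1)$ rounds, with $O(1)$ occurrences each.
\end{proof}

\subsection{Stages}

For $0\le h<L$, \emph{stage $h$} consists of the rounds of length $\ell$ with $H_h\le\ell<H_{h-1}$. Stage $L$ consists of the remaining rounds. In stage $h$, a piece is \emph{inert} if it is made of the letters of the $z_i$, of $\mathtt b$, of the edit, and of fillers of nodes of height less than $h$.

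We say that stage $h$ \emph{starts regularly} if, at its start, all seeds of nodes of height at least $h$ are pieces, and every other piece is inert or is a factor between two marked cuts of a zone over a node of height $h$. Inert pieces then share no letter with the others. By Lemma~\ref{le:switch}, stage $0$ starts regularly on both inputs.

For a node $p$ of height $h$, the \emph{$p$-pieces} are its seeds, the pieces coming from zones over $p$, and all pieces that arise from these during the stage. They are factors of $W^\infty$ of span at most $12T$.

\begin{lemma}\label{le:barrier}
Suppose stage $h$ starts regularly, and let $p$ have height $h$. Let $1\le d\le6T$ be an integer. Once no repeat is longer than $d|W|$, the only possible $p$-piece of span at least $2d$ is $W^{2d}$.
\end{lemma}

\begin{proof}
There is a seed $W^{2^j}$ with $d<2^j\le2d$. Consider the first moment of the stage at which no repeat is longer than $d|W|$. By Observation~\ref{obs:surv}, some factor $v$ of this seed with $|v|>d|W|$ is a piece. By Observation~\ref{obs:per}, any other $p$-piece of span at least $2d$ would share a factor of length $d|W|+1$ with $v$, which is impossible. The piece $v$ itself has span at least $2d$ only if $v=W^{2d}$. All later pieces are factors of the present ones.
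\end{proof}

\begin{lemma}\label{le:stage}
Suppose stage $h<L$ starts regularly. Each of its rounds cuts only inert pieces, or only $p$-pieces for a single node $p$ of height $h$. In the second case, all occurrences of the chosen repeat $u$ in $W^\infty$ are congruent modulo $|W|$. Moreover, either $u$ is a power of $W$, or some replaced occurrence begins a piece and some replaced occurrence ends a piece. Finally, stage $h+1$ starts regularly.
\end{lemma}

\begin{proof}
Seeds of higher nodes are shorter than $H_h$, so they are not cut. A repeat $u$ in a $p$-piece is longer than a zone of $W$, so it contains a filler letter of $p$, which occurs only in $p$-pieces. As $|u|\ge H_h$, it is a whole filler or contains an end of one. This fixes its position modulo $|W|$.

Suppose two replaced occurrences are adjacent. Then $|u|=d|W|$ for an integer $d\le 6T$. By Lemma~\ref{le:barrier} their piece is $W^{2d}$, so $u=W^d$. Otherwise, take any two replaced occurrences. If both could be extended to the left within their pieces, they would be extended by the same letter and would remain disjoint, giving a longer repeat. So one of them begins a piece. In the same way, one of them ends a piece.

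By induction, every $p$-piece therefore lies between two marked cuts of $W^\infty$. No marked cut is inside a filler, so a $p$-piece containing a filler letter of $p$ contains that whole filler. At the end of the stage each filler of $p$ is still a piece, by Observation~\ref{obs:surv}, and it is not a repeat. So all other $p$-pieces lie between two marked cuts of a zone of $W$, which is a zone over the parent of $p$.
\end{proof}

Hence all stages start regularly, on both inputs.

\subsection{After the edit}

By~\eqref{eq:wind}, each of the $4D^2$ windings $\omega$ over a node $p\ne o$ belongs to exactly three bridges, one for each $i\in\{0,1,2\}$. We call them a \emph{triple}. Let $(x_i,y_i)$ be the labels of bridge $i$. The two expressions for $\kappa$ alternate with $i$, and $y-Dx=D(-x)-(-y)$. Therefore
\begin{equation}\label{eq:transp}
(x_{i+1},y_{i+1})=(-y_i,-x_i).
\end{equation}
Place the three bridges in $W^\infty$ so that they start in the same period. They then end in the same period, at the cuts listed in Table~\ref{tab}. As $i$ grows, the starts and the ends move in opposite directions. So the three bridges are strictly nested. We denote them by $P_1,P_2,P_3$, from the longest to the shortest.

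\begin{table}[ht]
\centering
\begin{tabular}{c|c|c|c}
$k$ & bridge $i$ starts at & bridge $i$ ends at & longest\\\hline
$\eta\in\{0,1\}$ & $c(0,i,\eta,x_i)$ & $c(1,i,\eta+i,y_i)$ & $i=0$\\
$2+\eta$ & $c(1,i,\eta,x_i)$ & $c(0,i,\eta+i,y_i)$ & $i=2$
\end{tabular}
\caption{The bridges of a triple. Indices of halves are taken modulo $2$.}\label{tab}
\end{table}

\begin{lemma}\label{le:triple}
Let $p$ have height $h<L$. Suppose all bridges over $p$ are pieces at the start of stage $h$. Then, for every triple, one round cuts $P_2$ out of $P_1$, and another cuts $P_3$ out of $P_2$, both at the nested positions described above.
\end{lemma}

\begin{proof}
We first look at rounds on $p$-pieces whose repeat has span at least $4.9T$. If this span is at least $8T$, we use that all pieces have span at most $12T$. Once it is below $8T$, all pieces have span less than $8T+1$, by Observations~\ref{obs:per} and~\ref{obs:surv} applied to the seed $W^{8T}$. In both cases no piece contains two disjoint occurrences of the repeat, and all leftovers have span at most $4T$.

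Fix a triple with winding $\omega$, and call a $p$-piece \emph{long} if it is longer than $P_1$. At the start of the stage, long pieces have span greater than $\omega+\mu/2$, by Lemma~\ref{le:isol} and the choice of the seeds. They comprise at most $6\binom{9D+2}{2}+1<400D^2$ distinct words.

Consider a round on $p$-pieces of length greater than $|P_1|$. It cuts at least two long pieces and has no long leftovers. If all the pieces it cuts are the same word, then the repeat is this word, and the set of long words is unchanged. Otherwise the number of distinct long words drops, and by Observation~\ref{obs:per} their minimum span drops by less than $1$. So long pieces always have span greater than $\omega+\mu/2-400D^2>\omega+3$.

Now consider the first moment when no repeat is longer than $P_1$. By Observation~\ref{obs:per}, there is at most one long piece, and it contains $P_1$. The three bridges are still pieces. All remaining $p$-pieces are copies of these bridges or have span less than $\omega-\mu/2$. So the next rounds on $p$-pieces choose $P_1$, if it is a repeat, then $P_2$, and then $P_3$. The nested occurrences start less than $|W|$ letters into their pieces, so they are the leftmost ones.
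\end{proof}

\begin{lemma}\label{le:bridges}
On input $w'_L$, all bridges over all nodes of height $h$ are pieces at the start of stage $h$, for $0\le h<L$.
\end{lemma}

\begin{proof}
For $h=0$ this is Lemma~\ref{le:switch}. Assume the claim for a node $p$ of height $h$. We show that the rounds of Lemma~\ref{le:triple} produce all bridges of the two zones of $W_p$ as leftovers. These are shorter than $H_h$, so they remain until the next stage.

Consider the triples with $k=\eta\in\{0,1\}$, and let $i\in\{0,1\}$. By Table~\ref{tab} and~\eqref{eq:transp}, bridges $i$ and $i+1$ leave the two factors
\begin{align*}
&\text{from } c(0,i,\eta,x_i)\ \text{ to } c(0,i+1,\eta,-y_i),\\
&\text{from } c(1,i+1,\eta+i+1,-x_i)\ \text{ to } c(1,i,\eta+i,y_i).
\end{align*}
As $\kappa$ varies, $(x_i,y_i)$ runs over all of $X^2$. So we obtain all bridges of zone $0$ that join halves with the same index, and all bridges of zone $1$ that join halves with different indices.

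In the same way, the triples with $k=2+\eta$ leave the factors
\begin{align*}
&\text{from } c(1,i+1,\eta,-y_i)\ \text{ to } c(1,i,\eta,x_i),\\
&\text{from } c(0,i,\eta+i,y_i)\ \text{ to } c(0,i+1,\eta+i+1,-x_i).
\end{align*}
These are all bridges of zone $1$ that join halves with the same index, and all bridges of zone $0$ that join halves with different indices.
\end{proof}

The root has $4D^2=4^L$ triples, and each causes two rounds of its own. Hence $\lm(w'_L)\ge4^L$.

\subsection{Before the edit}

Call a factor of a zone over $p$ \emph{tame} if it joins two plain cuts, or joins a cluster cut with one of its own guards. In the first case it is a power of $W$. In the second case, for $p\ne o$, it has the form $W^eW[..c]$ with $e\in\{\mu,4\mu\}$, or $W[c..]W^e$ with $e\in\{2\mu,8\mu\}$, where $c$ is a cluster cut of $W$. For $p=o$, all tame factors are powers of $W$.

\begin{lemma}\label{le:tame}
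On input $w_L$, let $p$ have height $h\le L$. At the start of stage $h$, the $p$-pieces are the seeds of $p$ and $O(D)$ tame factors. The rounds of the stage replace $O(DL+L^2)$ occurrences in $p$-pieces.
\end{lemma}

\begin{proof}
For $h=0$, the first claim is Lemma~\ref{le:switch}. We assume it for $p$, and follow the stage.

Let $p\ne o$. For each $e\in\{\mu,2\mu,4\mu,8\mu\}$, the seeds and tame pieces of span in $[e,e+1]$ form a \emph{chain}. Its words are all prefixes, or all suffixes, of the seed $W^{e+1}$, and all contain the seed $W^e$. We show that every piece of span at least $1$ is always a power of $W$ or a word of a chain, by distinguishing two kinds of rounds of length at least $|W|$.

\emph{Power rounds.} Suppose all $p$-pieces that are at least as long as the repeat are powers of $W$. By Lemma~\ref{le:stage}, the repeat is a power $W^d$, and the leftovers are powers too. By Lemma~\ref{le:barrier}, the pieces cut have exponent at most $2d$; for $d>6T$ this holds trivially. One of them is $W^d$ or $W^{2d}$, since otherwise there would be a longer repeat.

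Let $\Phi$ be the sum of $1+\log f$ over all pieces $W^f$. A piece with $d<f<2d$ loses more than half of its exponent. The pieces $W^d$ and $W^{2d}$ disappear, and one piece $W^d$ is added. So a power round that replaces $k$ occurrences lowers $\Phi$ by at least $k-1\ge k/2$.

\emph{Chain rounds.} Consider the first moment when no repeat has span at least $e+1$. The seed $W^{e+1}$ is a piece. It is the only $p$-piece of span at least $e+1$, because any other would be a power or a word of an earlier chain, and would contain it. The next rounds on $p$-pieces therefore choose the words of the chain in order of decreasing length, ending with $W^e$. Each is cut out of the previous one, as a prefix or as a suffix.

Each leftover is a factor of $W$ between two marked cuts with no plain cut strictly between them, since the seeds supply all plain cuts. So it is a filler, or a tame factor of a zone of $W$. The four chains produce $O(D)$ leftovers and do not increase $\Phi$. They replace $O(D+L)$ occurrences.

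Once no repeat has length at least $|W|$, the $p$-pieces are one copy of $W$, copies of the fillers, and the tame leftovers. The last two rounds on $p$-pieces choose the two fillers. They replace $O(1)$ occurrences and leave the two whole zones, which are tame. So $p$ passes $O(D)$ tame factors to its parent. A node has at most three children, so this proves the first claim for the parent.

Initially $\Phi=O((D+L)L)$, since $\log T=O(L)$. This proves the second claim for $p\neq o$. For $p=o$ there are only power rounds, and the same bound on $\Phi$ applies.
\end{proof}

There are $O(3^{L-h})$ nodes of height $h$. So the rounds counted in Lemmas~\ref{le:switch} and~\ref{le:tame} replace
\[
O(N)+\sum_{h=0}^{L}O\bigl(3^{L-h}(2^hL+L^2)\bigr)=O(3^LL^2)
\]
occurrences. The remaining rounds act on inert pieces. These come from $O(3^L)$ runs of distinct letters, each present in one copy. Each run is halved $O(L^2)$ times, with two occurrences replaced each time.

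At the end, all pieces have constant length. The grammar size is then linear in the number of replaced occurrences plus the number of separators. Hence $\lm(w_L)=O(3^LL^2)$, which completes the proof of Proposition~\ref{prop:lower}.

\subsection{The approximation ratio and the sensitivity}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Proposition~\ref{prop:upper} and $\gamma(w)\le g(w)$ give $\lm(w)\le g(w)\,2^{O(\sqrt{\log n})}$. If $w'$ is obtained from $w$ by one edit, then $g(w')\le2g(w)\le2\lm(w)$. Hence $\lm(w')\le\lm(w)\,2^{O(\sqrt{\log n})}$.

For the lower bounds, let $L$ be the largest integer with $|w_L|<n$. Then $L=\Omega(\sqrt{\log n})$. By Proposition~\ref{prop:lower}, for each of the three edit operations,
\[
\frac{\lm(w'_L)}{\lm(w_L)}=\Omega\Bigl(\frac{(4/3)^L}{L^2}\Bigr)=2^{\Omega(\sqrt{\log n})}.
\]
Since $g(w'_L)\le2\lm(w_L)$, the same bound holds for $\lm(w'_L)/g(w'_L)$. To reach length exactly $n$, append a separator and a run of a new letter to both words. This adds $O(\log n)$ to the outputs and does not affect the other pieces.
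\end{proof}

\section{Conclusion}

We studied how far the output of \LM{} can be from a smallest grammar, and how much it can change under one edit. Both worst-case factors are $2^{\Theta(\sqrt{\log n})}$. The upper bound holds relative to the smallest attractor, and depends on $n$ only through $n/\gamma$. The lower bound shows that the output can be polynomially larger than the optimum when measured in terms of $g$: we have $\lm(w'_L)\ge g(w'_L)^{\log_34-o(1)}$.

Two questions remain. First, our constants in the exponent do not match. The upper bound has constant $\sqrt8$, while the construction, whose length is $2^{2L^2+O(L)}$, gives $\log(4/3)/\sqrt2\approx0.29$. What is the right constant, and is it the same for the approximation ratio and for the sensitivity? Second, our words use private letters for fillers and separators. Do the lower bounds also hold over a binary alphabet?

\end{document}
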